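\documentclass[aps,nofootinbib,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Sharp bounds on the production of a composite Higgs boson}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the one-loop gluon fusion amplitude of a pseudo-Nambu-Goldstone Higgs boson for any number of top partners with arbitrary masses and mixings. No expansion is made in $\xi=v^2/f^2$, in $m_h/m_t$, or in the inverse partner masses. When the top mass arises from a single invariant, the summed Higgs coupling of all top-like quarks below any given mass lies in an interval fixed by group theory and $\xi$, and we find the optimal interval. In the minimal model with fermions in the $\mathbf{5}$ of $SO(5)$ this gives the exact range of the rate. The rate is reduced for every spectrum, and the top Yukawa coupling never exceeds $2\sqrt{1-\xi}/(2-\xi)$ times its standard value. We also list all irreducible $SO(5)$ embeddings for which the low-energy coupling to gluons is independent of the spectrum.
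\end{abstract}

\maketitle

\section{Introduction}

Gluon fusion is the largest source of Higgs bosons at the Large Hadron Collider, and its rate is now measured to better than ten percent. Since the process starts at one loop, it responds to any colored particle whose mass depends on the Higgs field. Such particles are plentiful if the Higgs is a pseudo-Nambu-Goldstone boson (PNGB) \cite{Kaplan:1983fs,Agashe:2004rs} and the top quark gets its mass by mixing with composite partners \cite{Kaplan:1991dc}. Neither the number of partners nor their couplings are known. A measurement of the rate therefore constrains the decay constant $f$ only to the extent that the prediction is free of these unknowns.

Low and Vichi \cite{Low:2010mr}, building on Refs.~\cite{Falkowski:2007hz,Low:2009di}, found in several models that the partner masses drop out and that the rate falls below that of the standard model (SM). They worked at order $v^2/f^2$ and used the low-energy theorem \cite{LET}, which treats every quark in the loop as infinitely heavier than the Higgs. Let $\kappa_i m_i/v$ be the Higgs coupling of the top-like quark of mass $m_i$. The cancellation is then the statement that
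\be
\label{eq:let}
\sum_i \kappa_i = \kappa_0
\ee
depends on $v/f$ alone. The true amplitude, however, weights each $\kappa_i$ by a function of $m_i$. The $\kappa_i$ have both signs and there can be many of them, so Eq.~(\ref{eq:let}) by itself does not bound the amplitude.

In this work we show that the symmetry structure behind Eq.~(\ref{eq:let}) controls every partial sum:
\be
\label{eq:intro}
\kappa_-\ \le\ S(\Lambda)\equiv\sum_{m_i<\Lambda}\kappa_i\ \le\ \kappa_+ \qquad \text{for all }\Lambda \ .
\ee
The constants $\kappa_\pm$ depend only on the coset, the embeddings and $v/f$, and we determine their optimal values. Equation~(\ref{eq:intro}) confines the amplitude, with its full mass dependence, to a window of width $0.031(\kappa_+-\kappa_-)$ in SM units, whatever the spectrum.

The cancellation has been studied extensively since Ref.~\cite{Low:2010mr}. Azatov and Galloway \cite{Azatov:2011qy} traced it to the presence of a single invariant for the top mass, and showed that a second invariant or bottom partners can spoil it. Montull {\em et al.}~\cite{Montull:2013mla} treated general partial compositeness and tabulated the embeddings up to the $\mathbf{14}$ of $SO(5)$. Both analyses rely on the low-energy theorem. Gillioz {\em et al.}~\cite{Gillioz:2012se} estimated the residual spectrum dependence of the rate as $0.06\,v^2/f^2$ for one partner, and numerical studies with one or two multiplets find it small \cite{Gillioz:2012se,Furlan:2011uq}. The closest inequality is due to Liu, Low and Wagner \cite{Liu:2017dsz}. They proved that the top Yukawa coupling is suppressed for the $\mathbf{5}$ and the $\mathbf{10}$, with one layer of resonances, at first order in $v^2/f^2$ and with form factors at zero momentum. Exact couplings for a single multiplet are given in Ref.~\cite{Banfi:2019xai}. To our knowledge there is no earlier bound that holds at finite masses for an arbitrary spectrum.

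We set up the lagrangian and the amplitude in Section \ref{sect:lag}. In Section \ref{sect:bounds} we derive the bounds and prove their optimality. Section \ref{sect:models} evaluates them in explicit models and classifies the $SO(5)$ embeddings, and Section \ref{sect:discuss} contains a summary.

\section{Effective lagrangian and the one-loop amplitude}
\label{sect:lag}

Consider a coset $G/H$. The partners fill multiplets of $H$, which we label by a type $r$ and a copy number $j$. We collect the charge-$2/3$ components of a multiplet in a vector $\Psi^{rj}$. A unitary field redefinition removes the Higgs from the composite masses, which can then be made diagonal and positive \cite{Azatov:2011qy,Montull:2013mla}. The mass terms become
\be
\label{eq:lag}
-{\cal L}= m_0 P(h)\,\bar t_L t_R+\sum_{r,j}\left[M_{rj}\bar\Psi^{rj}_L\Psi^{rj}_R+\alpha_{rj}\,\bar t_L\, a_r^\dagger(h)\Psi^{rj}_R+\beta_{rj}\,\bar\Psi^{rj}_L\, b_r(h)\, t_R\right]+{\rm h.c.}
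\ee
The vectors $a_r$ and $b_r$ are the embeddings of $t_L$ and $t_R$, dressed with the Goldstone matrix and projected on type $r$.\footnote{If a representation of $H$ occurs several times in an embedding, each linear combination that appears in the lagrangian counts as a separate type.} The direct term $m_0$ accounts for heavier resonances or a fully composite $t_R$. We call the functions $P,a_r,b_r$ the {\em model}. A {\em spectrum} is any finite number of copies with any masses $M_{rj}>0$ and any complex $m_0,\alpha_{rj},\beta_{rj}$.

The model has a single invariant if
\be
\label{eq:single}
a_r^\dagger(h)\, b_r(h)=\zeta_r P(h)\qquad\text{for all } r\ ,
\ee
with constants $\zeta_r$, some of which may vanish. We assume Eq.~(\ref{eq:single}), with $P\neq0$ in the vacuum. With two independent invariants no spectrum-independent bound exists at generic $v/f$, because their relative coefficient can give $\sum_i\kappa_i$ any value \cite{Azatov:2011qy,Montull:2013mla}.

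A dot will denote $v\,\partial/\partial h$ in the vacuum, where $h$ is canonically normalized and $v=246$ GeV.\footnote{Contributions to the operator ${\cal O}_H$ from heavy bosons \cite{Low:2010mr} rescale all dotted quantities by a common factor. In the examples we use the sigma model alone.} The model enters our results only through the numbers
\be
\label{eq:data}
\kappa_0={\rm Re}\,\frac{\dot P}{P}\ ,\qquad
\lambda_r={\rm Re}\,\frac{a_r^\dagger\dot a_r}{|a_r|^2}\ ,\qquad
\rho_r={\rm Re}\,\frac{b_r^\dagger\dot b_r}{|b_r|^2}\ ,\qquad
\gamma_r=|\hat a_r^\dagger \hat b_r|\ ,
\ee
where hats denote unit vectors. If $a_r=0$ we omit $\lambda_r$ and set $\hat a_r=0$, and likewise for $b_r$. We treat the elementary fields as an extra type $r=0$ with $\lambda_0=\rho_0=\gamma_0=0$. Sums over $r$ below include this type unless stated otherwise.

Let $\cM$ be the mass matrix of Eq.~(\ref{eq:lag}) and $m_1<m_2\le m_3\le\cdots$ its singular values. The lightest state is the top, $m_1=m_t>m_h/2$, and the diagonal scalar couplings are $\kappa_i=\dot m_i/m_i$, with $\kappa_1=\kappa_t$. We take the gluons to be minimally coupled. The CP-even one-loop amplitude \cite{Georgi:1977gs}, divided by the SM top loop, is then
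\be
\label{eq:amp}
\kappa_g=\frac1{F_1}\sum_i\kappa_iF_i\ ,\qquad
F_i=3\int_0^1\! dt_1\int_0^{1-t_1}\!\! dt_2\,\frac{(1-4t_1t_2)\,m_i^2}{m_i^2-t_1t_2m_h^2}\ .
\ee
The couplings of $\partial_\mu h$ to fermion currents do not contribute to it \cite{Montull:2013mla}. When we quote rates we assume CP conservation and neglect the light quarks, so that $\sigma/\sigma_{SM}=\kappa_g^2$.

The function $F_i$ decreases with $m_i$, from $3/2$ at threshold to $1$ at infinite mass. We define
\be
\varepsilon=1-\frac1{F_1}<\frac13\ .
\ee
The series $F_i=1+\frac7{30}\tau+\frac2{21}\tau^2+\frac{26}{525}\tau^3+\cdots$, with $\tau=m_h^2/4m_i^2$, gives $\varepsilon=0.0312$ for $m_h=125$ GeV and $m_t=173$ GeV.

\section{Bounds on the production of a composite Higgs}
\label{sect:bounds}

We first write $S(\Lambda)$ as a linear combination of the numbers in Eq.~(\ref{eq:data}), with non-negative weights that carry all the dependence on the spectrum. We then bound the weights.

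\subsection{Positive weights}

We use the familiar form factors of the elementary fields \cite{Agashe:2004rs,Montull:2013mla,Liu:2017dsz}, at complex $z=p^2$:
\begin{gather}
L_r=\sum_j\frac{|\alpha_{rj}|^2|a_r|^2}{M_{rj}^2-z}\ ,\qquad
R_r=\sum_j\frac{|\beta_{rj}|^2|b_r|^2}{M_{rj}^2-z}\ ,\qquad L_0=R_0=1\ ,\nonumber\\
Z_L=\sum_rL_r\ ,\qquad Z_R=\sum_rR_r\ ,\qquad
B=P\Big[m_0-\sum_{r\ne0,\,j}\frac{\zeta_r\alpha_{rj}\beta_{rj}M_{rj}}{M_{rj}^2-z}\Big]\ .
\end{gather}
Let $\bar B(z)=B(z^*)^*$. Eliminating the composite fields by a Schur complement gives
\be
\begin{pmatrix}p&-\cM\\-\cM^\dagger&p\end{pmatrix}\ \longrightarrow\
\begin{pmatrix}pZ_L&-B\\-\bar B&pZ_R\end{pmatrix}\ .
\ee
Comparing determinants, $\det(\cM^\dagger\cM-z)$ equals $D=B\bar B-zZ_LZ_R$ times a factor independent of $h$. Comparing the elementary entries of the inverses,
\be
\label{eq:green}
\frac{Z_R}{D}=\left[(\cM\cM^\dagger-z)^{-1}\right]_{tt}\ ,\qquad
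\frac{Z_L}{D}=\left[(\cM^\dagger\cM-z)^{-1}\right]_{tt}\ .
\ee
The dot multiplies $B\bar B$, $L_r$ and $R_r$ by $2\kappa_0$, $2\lambda_r$ and $2\rho_r$. Hence
\be
\sum_i\frac{\kappa_im_i^2}{m_i^2-z}=\frac{\dot D}{2D}
=\kappa_0+\frac zD\Big[\kappa_0Z_LZ_R-\sum_r(\lambda_rL_rZ_R+\rho_rR_rZ_L)\Big]\ .
\ee
At $z=0$ this is Eq.~(\ref{eq:let}). Subtracting that value and dividing by $z$ leaves
\be
\label{eq:identity}
\sum_i\frac{\kappa_i}{m_i^2-z}=\frac1D\Big[\kappa_0Z_LZ_R-\sum_r(\lambda_rL_rZ_R+\rho_rR_rZ_L)\Big]\ .
\ee

Since $S(\Lambda)$ is a step function, we may take $\Lambda$ different from all $m_i$ and $M_{rj}$. Define
\be
x_r=-\oint_{|z|=\Lambda^2}\frac{dz}{2\pi i}\,L_r\frac{Z_R}{D}\ ,\qquad
y_r=-\oint_{|z|=\Lambda^2}\frac{dz}{2\pi i}\,R_r\frac{Z_L}{D}\ .
\ee
Summing either integrand over $r$ gives $Z_LZ_R/D$, so
\be
\label{eq:nu}
\sum_rx_r=\sum_ry_r\equiv\nu\ .
\ee
The same contour integral of Eq.~(\ref{eq:identity}) yields
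\be
\label{eq:linear}
S(\Lambda)=\cS(x,y)\equiv\kappa_0\,\nu-\sum_r(\lambda_rx_r+\rho_ry_r)\ .
\ee

The weights are non-negative. By their definitions and Eq.~(\ref{eq:green}), the functions $L_{r\neq0}$, $R_{r\ne0}$, $Z_R/D$ and $Z_L/D$ are sums of terms $1/(A-z)$, with $A>0$ and non-negative coefficients. The operation $-\oint dz/2\pi i$ maps one such term to $1$ or $0$. It maps a product $1/[(A-z)(A'-z)]$ to $1/|A-A'|$ if $\Lambda^2$ lies between $A$ and $A'$, and to $0$ otherwise. Therefore
\be
\label{eq:pos}
x_r\ge0\ ,\qquad y_r\ge0\ .
\ee
For $r\neq 0$, it is understood from now on that $x_r=0$ if $a_r=0$ and $y_r=0$ if $b_r=0$.

\subsection{An inequality for the weights}

The weights depend on $\cM$ but not on $\dot\cM$. Equation~(\ref{eq:linear}) thus holds, with the same weights, for {\em any} variation of $P,a_r,b_r$ that preserves Eq.~(\ref{eq:single}). We use this freedom to pick a variation whose effect on the masses is easy to bound.

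For each $r\ne0$ choose an orthogonal projector $\Pi_r$ on the charge-$2/3$ components. Let $\Omega(\sigma)$ act as $1-\Pi_r+\sigma\Pi_r$ on every multiplet of type $r$. For complex $\sigma$ set
\be
\cM(\sigma)=\begin{pmatrix}1&0\\0&\Omega(\sigma)^{-1}\end{pmatrix}\cM\begin{pmatrix}\sigma&0\\0&\Omega(\sigma)\end{pmatrix}\ .
\ee
The composite masses commute with $\Omega$ and are unchanged, while
\be
\label{eq:deform}
P\to\sigma P\ ,\qquad a_r^\dagger\to a_r^\dagger\,[1-\Pi_r+\sigma\Pi_r]\ ,\qquad b_r\to[\Pi_r+\sigma(1-\Pi_r)]\,b_r\ .
\ee
This preserves Eq.~(\ref{eq:single}), and it has three further properties:
\begin{itemize}
\item The entries of $\cM(\sigma)$ are polynomials in $\sigma$.
\item The singular values depend only on $|\sigma|$, because a phase of $\sigma$ acts by unitary matrices.
\item $\det\cM(\sigma)=\sigma\det\cM$.
\end{itemize}

Suppose $k$ masses lie above $\Lambda$. The product of the $k$ largest singular values of $\cM(\sigma)$ is the operator norm of the matrix $Q(\sigma)$ of its $k\times k$ minors \cite{Bhatia}, with $Q=1$ if $k=0$. Each matrix element of $Q$ between unit vectors is a polynomial. For $0<\sigma_1<\sigma_2$ the maximum modulus principle therefore gives
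\be
\|Q(\sigma_1)\|\le\max_{|\sigma|=\sigma_2}\|Q(\sigma)\|=\|Q(\sigma_2)\|\ .
\ee
For real $\sigma$ near $1$ no mass crosses $\Lambda$, and the product of the lighter masses is the smooth function $\sigma|\det\cM|/\|Q(\sigma)\|$. Its logarithmic derivative at $\sigma=1$ is thus at most $1$.

The same derivative is given by Eq.~(\ref{eq:linear}) with the values that follow from Eq.~(\ref{eq:deform}), namely $\kappa_0\to1$, $\lambda_r\to|\Pi_r\hat a_r|^2$ and $\rho_r\to1-|\Pi_r\hat b_r|^2$. We conclude that
\be
\label{eq:proj}
\nu-\sum_{r\ne0}\left[y_r-{\rm Tr}\,\Pi_r\big(y_r\hat b_r\hat b_r^\dagger-x_r\hat a_r\hat a_r^\dagger\big)\right]\le1\ .
\ee
The choice of $\Pi_r$ is now the same optimization as in Helstrom's discrimination of two quantum states \cite{Helstrom}. The matrix in parentheses has rank at most two. Its trace is $y_r-x_r$, and the trace of its square is $x_r^2+y_r^2-2\gamma_r^2x_ry_r$. Apart from zeros, its eigenvalues are therefore $(y_r-x_r\pm N_r)/2$, where
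\be
N_r=\sqrt{(x_r+y_r)^2-4\gamma_r^2x_ry_r}\ .
\ee
Taking $\Pi_r$ to project on the positive eigenspace turns the square bracket into $(x_r+y_r-N_r)/2$. With $2\nu=\sum_r(x_r+y_r)$ and $N_0=x_0+y_0$, Eq.~(\ref{eq:proj}) becomes
\be
\label{eq:master}
\sum_rN_r\le2\ .
\ee
The number of copies, their masses and their mixings have all disappeared.

\subsection{$\kappa_+$ and $\kappa_-$}

Let ${\cal C}$ be the set of $(x,y)$ that satisfy Eqs.~(\ref{eq:nu}), (\ref{eq:pos}) and (\ref{eq:master}). We have proved Eq.~(\ref{eq:intro}) with
\be
\label{eq:kpm}
\kappa_+=\sup_{\cal C}\cS\ ,\qquad\kappa_-=\inf_{\cal C}\cS\ .
\ee
These extrema are finite and often have a closed form. Define
\be
k_+=\kappa_0-\lambda_{\min}-\rho_{\min}\ ,\qquad k_-=\kappa_0-\lambda_{\max}-\rho_{\max}\ ,\qquad \delta_r=\kappa_0-\lambda_r-\rho_r\ ,
\ee
where the minima and maxima include $r=0$. For the types with $0<\gamma_r<1$ let $\omega_r=\delta_r/(1-\gamma_r^2)$. We claim that
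\be
\label{eq:closed}
k_+\le\kappa_+\le\max\{0,k_+,\omega_r\}\ ,\qquad \min\{0,k_-,\omega_r\}\le\kappa_-\le k_-\ .
\ee

It is enough to treat $\kappa_+$, since reversing the signs of $\kappa_0,\lambda_r,\rho_r$ gives the other case. Because $N_r\le x_r+y_r$, all non-negative weights with $\nu=1$ belong to ${\cal C}$. On these $\cS$ covers $[k_-,k_+]$, so $\kappa_+\geq k_+$.

Now call $K$ the maximum in Eq.~(\ref{eq:closed}). Every type with both $\lambda_r$ and $\rho_r$ defined obeys $\delta_r\le K(1-\gamma_r^2)$. For $0<\gamma_r<1$ this is the definition of $K$. For $\gamma_r=0$ it follows from $\delta_r\le k_+$. For $\gamma_r=1$, Eq.~(\ref{eq:single}) gives $\delta_r=\dot\gamma_r/\gamma_r$, which vanishes because $\gamma_r$ is at its maximum. With $n_r=\min(x_r,y_r)$ we also have
\be
N_r^2-(x_r+y_r-2\gamma_r^2n_r)^2=4\gamma_r^2(1-\gamma_r^2)\,n_r^2\ge0\ .
\ee
The claim then follows from
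\begin{align}
\cS&=k_+\nu-\sum_r\left[(\lambda_r-\lambda_{\min})x_r+(\rho_r-\rho_{\min})y_r\right]
\le k_+\Big(\nu-\sum_rn_r\Big)+\sum_r\delta_rn_r\nonumber\\
&\le K\Big(\nu-\sum_r\gamma_r^2n_r\Big)\le\frac K2\sum_rN_r\le K\ .
\end{align}

\subsection{$\kappa_t$ and $\kappa_g$}

Choosing $m_1<\Lambda<m_2$ gives $\kappa_-\le\kappa_t\le\kappa_+$. For the amplitude, let $S_k=\kappa_1+\cdots+\kappa_k$ and sum by parts:
\be
\label{eq:abel}
F_1\kappa_g=\kappa_0+\sum_kS_k\,(F_k-F_{k+1})\ ,
\ee
where $F_{k+1}=1$ when $k$ is the heaviest state. The differences $F_k-F_{k+1}$ are non-negative and add up to $F_1-1$. Whenever one is non-zero, $S_k$ is a value of $S(\Lambda)$. It follows that $\kappa_g=(1-\varepsilon)\kappa_0+\varepsilon\bar S$ with $\kappa_-\le\bar S\le\kappa_+$.

To show that these bounds cannot be improved, we build a spectrum from a given point of ${\cal C}$ with $x_0,y_0>0$. Take one multiplet of each type, with mass $M_r=m_t/u_r$ and $0<u_r<1$. Choose phases such that $\alpha_r\beta_ra_r^\dagger b_r\le0$. Fix $|\alpha_r|$, $|\beta_r|$ and $m_0$ by requiring, at $z=m_t^2$,
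\be
\label{eq:construct}
L_r=\frac{x_r}{x_0}\ ,\qquad R_r=\frac{y_r}{y_0}\ ,\qquad B=\frac{\nu\, m_t}{\sqrt{x_0y_0}}\ .
\ee
Then $D(m_t^2)=0$, so $m_t$ is a singular value. It is simple and it is the smallest. Indeed $|\cM\psi|\ge\min_rM_r\,|\psi|$ on the codimension-one space of composite vectors $\psi$, which implies $m_2\ge\min_rM_r>m_t$. At $z=m_t^2$ and for $r\neq0$ the $z$-derivatives are
\be
zL_r'=\frac{u_r^2L_r}{1-u_r^2}\ ,\qquad zR_r'=\frac{u_r^2R_r}{1-u_r^2}\ ,\qquad
m_tB'=\sum_{r\ne0}\frac{u_r\gamma_r\sqrt{L_rR_r}}{1-u_r^2}\ .
\ee
They give $-D'=\nu{\cal N}/(2x_0y_0)$, where
\be
{\cal N}=x_0+y_0+\sum_{r\ne0}\frac{(1+u_r^2)(x_r+y_r)-4u_r\gamma_r\sqrt{x_ry_r}}{1-u_r^2}\ .
\ee
The top pole of Eq.~(\ref{eq:identity}) then yields
\be
\label{eq:attain}
\kappa_t=\frac2{\cal N}\,\cS(x,y)\ .
\ee

With $u_r=\tanh(\chi/2)$ the $r$th term of ${\cal N}$ is $(x_r+y_r)\cosh\chi-2\gamma_r\sqrt{x_ry_r}\sinh\chi$, whose infimum is $N_r$. We can thus arrange ${\cal N}<2$ whenever $\sum_rN_r<2$. Such points with $x_0,y_0>0$ are dense in ${\cal C}$: shrink any point slightly and add a small equal amount to $x_0$ and $y_0$. Since $\kappa_-\le0\le\kappa_+$, Eq.~(\ref{eq:attain}) shows that $\kappa_t$ comes arbitrarily close to each non-zero endpoint. The value zero is attained trivially by $S(\Lambda)$ for $\Lambda<m_t$.

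Next take $\nu=1$ and send all $u_r\to0$, so that ${\cal N}\to2$. The form factors tend to the constants in Eq.~(\ref{eq:construct}). The right-hand side of Eq.~(\ref{eq:identity}) then tends to $\cS/(m_t^2-z)$, uniformly for $0\le z\le m_h^2/4$. By Eq.~(\ref{eq:amp}), $\kappa_g\to(1-\varepsilon)\kappa_0+\varepsilon\cS$, while $\kappa_t\to\cS$. Here $\cS$ can be arbitrarily close to any point of $[k_-,k_+]$. The direct term is not essential in either construction if some $\zeta_r\neq0$, since it is the limit of a multiplet with $\zeta_r\alpha\beta/M=-m_0$, $|\alpha|=|\beta|$ and $M\to\infty$.

\vspace{0.5cm}

We can now state the main result. {\em In any model with a single invariant, every spectrum satisfies}
\be
\label{eq:main}
\kappa_-\le S(\Lambda)\le\kappa_+\ ,\qquad
(1-\varepsilon)\kappa_0+\varepsilon\kappa_-\ \le\ \kappa_g\ \le\ (1-\varepsilon)\kappa_0+\varepsilon\kappa_+\ ,
\ee
{\em with $\kappa_\pm$ given by Eq.~(\ref{eq:kpm}). The bounds on $S(\Lambda)$ are optimal, and $\kappa_t$ alone approaches each non-zero endpoint. Each bound on $\kappa_g$ is optimal whenever the corresponding $\kappa_\pm$ equals $k_\pm$.}

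If $\kappa_t$ is measured, we can separate the first term of Eq.~(\ref{eq:abel}) and obtain the much tighter relation
\be
\label{eq:sumrule}
\big|\kappa_g-(1-\varepsilon)\kappa_0-\varepsilon\kappa_t\big|\le(\kappa_+-\kappa_-)\,\frac{F_2-1}{F_1}\ .
\ee
The combination on the left corresponds to the approximation of Ref.~\cite{Gillioz:2012se}. Equation~(\ref{eq:sumrule}) bounds its error using only the mass of the lightest partner.

\section{Explicit Models}
\label{sect:models}

In the models below the Higgs enters through an angle $\theta$, and the dot is $\sin\theta\,\partial_\theta$. We write
\be
s=\sin\theta\ ,\qquad c=\cos\theta\ ,\qquad \eta=\frac{s^2c}{1+c^2}\ ,
\ee
and take $0<s^2\le1/2$. For $SO(5)/SO(4)$ one has $\theta=h/f$ and $s^2=\xi=v^2/f^2$. There we label a model by the representations of $(q_L,t_R)$.

\subsection{The $SO(5)/SO(4)$ model with fermions in the $\mathbf 5$}

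In the MCHM$_5$ \cite{Contino:2006qr} the partners are fourplets and singlets of $SO(4)$. Up to constant phases,
\be
\label{eq:five}
a_4=\frac1{\sqrt2}\begin{pmatrix}1\\c\end{pmatrix},\qquad a_1=\frac s{\sqrt2}\ ,\qquad
b_4=\begin{pmatrix}0\\s\end{pmatrix},\qquad b_1=c\ ,\qquad P=sc\ .
\ee
The upper and lower components belong to the triplet and the singlet of the custodial $SO(3)$. Equation~(\ref{eq:data}) gives $\kappa_0=c-s^2/c$ and
\be
(\lambda_4,\rho_4,\gamma_4^2)=\Big(-\eta,\ c,\ \frac{c^2}{1+c^2}\Big)\ ,\qquad
(\lambda_1,\rho_1,\gamma_1^2)=\Big(c,\ -\frac{s^2}c,\ 1\Big)\ .
\ee
Thus $k_+=c+\eta=2c/(1+c^2)$ and $k_-=-1/c$. Both $0$ and $\omega_4=-s^2/c$ lie between them, so $\kappa_\pm=k_\pm$. The optimal bounds are
\begin{gather}
\label{eq:kt5}
-\frac1{\sqrt{1-\xi}}\le\kappa_t\le\frac{2\sqrt{1-\xi}}{2-\xi}\ ,\\
\label{eq:kg5}
-2\varepsilon\sqrt{1-\xi}\ \le\ \kappa_g-\frac{1-2\xi}{\sqrt{1-\xi}}\ \le\ \frac{\varepsilon\,\xi\,(3-2\xi)}{(2-\xi)\sqrt{1-\xi}}\ .
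\end{gather}
Since $\kappa_+<1$, no spectrum can undo more than a fraction $\varepsilon\approx3\%$ of the suppression of the amplitude found in Ref.~\cite{Low:2010mr}. The lower edges are approached when the top is mostly made of partners with the wrong weak isospin, which data exclude. In practice one should therefore use Eq.~(\ref{eq:sumrule}) on that side. Its right-hand side is below $10^{-3}$ for $\xi\le0.1$ and $m_2\ge1.5$ TeV.

The upper limit in Eq.~(\ref{eq:kt5}) is $1-\xi^2/8+{\cal O}(\xi^3)$. The suppression of $\kappa_t$ found in Ref.~\cite{Liu:2017dsz} is thus an exact property of the model. That work also obtained $\kappa_t<1-\xi/2$ at first order, for one layer of resonances without a quadratic divergence in the Higgs mass. This stronger bound does not survive further layers. With $m_0$ traded for a heavy multiplet, the divergence cancels if $\sum_j|\alpha_{4j}|^2=\sum_j|\alpha_{1j}|^2$ and likewise for $\beta$. Our extremal spectra can be made to obey these conditions by adding multiplets of fixed mixing and arbitrarily large mass, which leave $\kappa_t$ unchanged in the limit.

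\subsection{The $(\mathbf 5,\mathbf 1)$ and $(\mathbf 5,\mathbf{10})$ models}

Both models have $a_{4,1}$ as in Eq.~(\ref{eq:five}), with $P=s$ and $\kappa_0=c$. For a singlet $t_R$ one has $b_1=1$ and $b_4=0$, so that $\kappa_+=k_+=c+\eta$ and $\kappa_-=k_-=0$.

This case allows a check. For one multiplet with $\beta=0$, the weights at the top pole are $x_0=\cos^2\theta_L$ and $y_0=\nu=\cos^2\theta_R$, where $\theta_{L,R}$ are the mixing angles. Equation~(\ref{eq:linear}) gives $\kappa_t=c\cos^2\theta_L$ for a singlet and $\kappa_t=c\cos^2\theta_R+\eta(\cos^2\theta_R-\cos^2\theta_L)$ for a fourplet. These agree with Eqs.~(3.8a) and (3.8c) of Ref.~\cite{Banfi:2019xai}.

For $t_R$ in the $\mathbf{10}$ one has $b_4=(s/\sqrt2,0)^T$, so $\rho_4=c$ and $\gamma_4^2=1/(1+c^2)$. The types $(j_L,j_R)=(0,1)$ and $(1,0)$ mix only with $t_R$. They have $|b|=(1\pm c)/2$ and $\rho=c\mp1$. Hence $k_+=1+\eta$ and $k_-=-(1+c)$. Since $\omega_4=s^2/c<1$, again $\kappa_\pm=k_\pm$.

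Table \ref{tab} collects the results. In all three models the rate is reduced for every spectrum. For the first two, $\kappa_0$ and $\kappa_+$ are both below one. For the third, $\eta\le1-c$ gives $\kappa_g\le c+2\varepsilon(1-c)<1$. In each case $\kappa_0\ge0$ and $\kappa_-\ge-2$, so that $\kappa_g>-2/3$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$(q_L,t_R)$ & $\kappa_0$ & $\kappa_-$ & $\kappa_+$ & $\kappa_0^2$ & range of $\sigma/\sigma_{SM}$\\ \hline
$(\mathbf5,\mathbf1)$ & $c$ & $0$ & $c+\eta$ & 0.900 & 0.845 -- 0.903\\
$(\mathbf5,\mathbf5)$ & $c-s^2/c$ & $-1/c$ & $c+\eta$ & 0.711 & 0.615 -- 0.719\\
$(\mathbf5,\mathbf{10})$ & $c$ & $-(1+c)$ & $1+\eta$ & 0.900 & 0.737 -- 0.906
\end{tabular}
\end{ruledtabular}
\caption{\em The optimal constants in three $SO(5)/SO(4)$ models. The last two columns show the low-energy prediction and the full range over all spectra, from Eq.~(\ref{eq:main}) at $\xi=0.1$ and $\varepsilon=0.0312$. \label{tab}}
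\end{table}

\subsection{Arbitrary representations of $SO(5)$}

We now let $q_L$ and $t_R$ each lie in any irreducible representation of $SO(5)\times U(1)_X$, spinors included, with $Y=T_R^3+X$ and a non-zero top mass. We admit partners in every $SO(4)$ component, keep the bottom partners, and neglect the mixing of $b_R$. We ask when the total low-energy coupling is independent of the spectrum for all $\xi$.

We denote a representation by its highest weight $[n,n']$, so that $\mathbf5=[1,0]$, $\mathbf{10}=[1,1]$ and $\mathbf{35}=[2,1]$. It contains the $SO(4)$ multiplets with $n\ge j_L+j_R\ge n'\ge|j_L-j_R|$, in integer steps, once each. The Goldstone matrix is $e^{i\theta T}$, where $T$ rotates the 4--5 plane.

\subsubsection{$q_L$}

The bottom partners contribute $\dot Z_b/2Z_b$, where $Z_b$ is the analog of $Z_L(0)$ for $b_L$ \cite{Azatov:2011qy}. Adding a multiplet with $\beta=0$ leaves the low-energy coupling of the top sector unchanged. It shifts $Z_b$ by an arbitrary positive multiple of $|a_r^{(b)}|^2$, where $a_r^{(b)}$ is the projected embedding of $b_L$. All non-zero $|a^{(b)}_r|^2$ must therefore have the same logarithmic derivative. They add up to one, so each is constant.

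The embedding vector $e_b$ has $j_L=1/2$, whereas $Te_b$ has $j_L=0$ or $1$. Constancy thus requires $Te_b=0$. Label the broken generators $E_{\pm\pm}$ by the signs of their $(T_L^3,T_R^3)$ charges, so that $T=E_{+-}+E_{-+}$. Since $e_b$ has definite charges, both terms annihilate it. So does their commutator, which is proportional to $T_L^3-T_R^3$, and hence $T_R^3=-1/2$. The vector $e_b$ is also annihilated by $T_L^-$, and therefore by $E_{--}\propto[T_L^-,E_{+-}]$ and $T_R^-\propto[E_{+-},E_{--}]$. It is then a lowest-weight vector of weight $(-\frac12,-\frac12)$, and $q_L$ lies in the $\mathbf5_{2/3}$. Conversely, $Te_b=0$ in that representation, and the bottom partners have no diagonal coupling to the Higgs.

\subsubsection{$t_R$}

A top mass requires the representation of $t_R$ to have $X=2/3$ and to contain a singlet or a fourplet. This leaves two families.

\begin{itemize}
\item $[n,0]$. The case $n=0$ was treated above. For $n\ge1$, $b_1$ is the zonal harmonic $\phi_n\propto C_n^{(3/2)}(c)$, where $C_n^{(\mu)}$ is a Gegenbauer polynomial. The vector $b_4$ points along the custodial singlet and is proportional to $\partial_\theta\phi_n$. The invariants $s\phi_n$ and $c\,\partial_\theta\phi_n$ are proportional only if $\phi_n$ is a power of $c$. Gegenbauer polynomials have simple zeros, so $n=1$.

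\item $[n,1]$. Only the fourplet is shared with the $\mathbf5$, so there is a single invariant. The embedding $e_t$ lies in the $(0,1)$, so $b_4$ points along the custodial triplet, and $P$ is proportional to it by Eq.~(\ref{eq:five}). It does not vanish identically. Otherwise, as $SU(2)_L$ fixes $e_t$ and rotates $T$ into any broken generator, the whole $SO(5)$ orbit of $e_t$ would be orthogonal to the fourplet, contradicting irreducibility.
\end{itemize}

We conclude that {\em the low-energy coupling is independent of the spectrum if and only if $q_L$ is in the $\mathbf5_{2/3}$ and $t_R$ is in the $\mathbf1$, the $\mathbf5$, or one of the representations $[n,1]=\mathbf{10},\mathbf{35},\mathbf{81},\dots$} The MCHM$_{10}$ is absent because of its bottom partners, as found in Ref.~\cite{Azatov:2011qy}.

\subsubsection{$\kappa_g$}

It remains to bound the amplitude for $[n,1]$. The only component of $\mathbf5\otimes[n,1]$ with an $SO(4)$ singlet is $[n,0]$. Hence $P$ is the $SU(2)_L$-doublet harmonic of degree $n$ on the four-sphere,\footnote{Gegenbauer polynomials arise in a related way in the PNGB potential \cite{Durieux:2021riy}.} and
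\be
P=s\,C_{n-1}^{(5/2)}(c)\ ,\qquad \kappa_0=1-\frac{n(n+3)-1}6\,\xi+{\cal O}(\xi^2)\ .
\ee
Here we used that the logarithmic derivative of $C_k^{(\mu)}$ at $1$ is $k(k+2\mu)/(2\mu+1)$.

As for the $\mathbf{10}$, $\lambda_{\min}=-\eta$ and $\omega_4=s^2/c$, so $\kappa_+=k_+$ at small $\xi$. All $b_r$ except that of the $(0,1)$ vanish at $\theta=0$, and so have $\rho_r>0$ at small $\xi$. For the $(0,1)$, $\rho=-|Te_t|^2\xi+{\cal O}(\xi^2)$. The four broken generators contribute equally to the difference of the $SO(5)$ and $SO(4)$ Casimirs on $e_t$, which are $n(n+3)+2$ and $4$. Thus $|Te_t|^2=[n(n+3)-2]/4$, and the optimal upper bound is
\be
\kappa_g\le1-\left[\frac{n(n+3)-1}6-\varepsilon\,\frac{n(n+3)}4\right]\xi+{\cal O}(\xi^2)\ .
\ee
The remainder depends on $n$ but not on the spectrum, and the bracket is positive because $\varepsilon<1/3$. Every model on the list therefore has $\kappa_g<1$ for all spectra once $\xi$ is small enough.

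\subsection{The littlest Higgs with T-parity}

Equation~(\ref{eq:lag}) also covers top sectors with collective breaking. In the T-even sector of the $SU(5)/SO(5)$ model one has $\theta=h/\sqrt2f$ and $s^2=v^2/2f^2$. The partner is a singlet with $a=0$ and $b=c^2$, and $P=sc$ \cite{Chen:2006cs}. Then $\rho=-2s^2/c$ and $\kappa_+=k_+=1/c$. For any number of such singlets, the optimal upper bound on the contribution of this sector is
\be
\kappa_g\le c-(1-2\varepsilon)\frac{s^2}c=1-\Big(\frac34-\varepsilon\Big)\frac{v^2}{f^2}+{\cal O}\Big(\frac{v^4}{f^4}\Big)\ .
\ee
At $\varepsilon=0$ we recover the coefficient $3/4$ of Ref.~\cite{Low:2010mr}.

\section{Summary and discussions}
\label{sect:discuss}

We have extended the low-energy sum rule for gluon fusion to optimal bounds on all partial sums of the Higgs couplings in the top sector. They hold for any coset with a single invariant for the top mass, and for any number of partners. In the three smallest $SO(5)/SO(4)$ models with a spectrum-independent low-energy coupling, they give the exact range of the one-loop rate and show that it is always reduced. In the MCHM$_5$ at $\xi=0.1$, for example, no spectrum brings the rate above $72\%$ of the SM value. Since the constants do not depend on the number of partners, the bounds also apply to any infinite tower whose amplitude is the limit of its truncations.

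The summation by parts is not specific to the on-shell triangle. Suppose an amplitude has the form $\sum_i\kappa_iG(m_i)$, with a complex function $G$ of bounded variation. Writing $\bar\kappa=(\kappa_++\kappa_-)/2$, we find in the same way
\be
\Big|\sum_i\kappa_iG(m_i)-\kappa_0G(\infty)-\bar\kappa\,[G(m_t)-G(\infty)]\Big|\le\frac{\kappa_+-\kappa_-}2\int_{m_t}^\infty|dG|\ .
\ee
The CP-even one-loop amplitudes for an off-shell Higgs and for a Higgs with a jet are sums of this type. Both have been proposed as probes of the partners \cite{Azatov:2014jga,Grojean:2013nya}. We do not claim that this last bound is optimal.

Our results concern the one-loop amplitude with minimally coupled quarks, and they treat $\xi$ and $m_h$ as inputs. Requiring a realistic Higgs potential, perturbative mixings or agreement with electroweak data can only shrink the ranges. Composite light quarks \cite{Delaunay:2013iia} and non-minimal gluon interactions, such as those induced by a non-local top-Higgs vertex \cite{Banerjee:2026}, give separate contributions that we have not bounded. Higher-order QCD corrections with several heavy quarks were computed in Ref.~\cite{Furlan:2011uq}, and we leave their combination with Eq.~(\ref{eq:intro}) to future work.

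\end{document}
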